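# Embedded contact homology and Seiberg-Witten Floer cohomology: a shorter passage from the filtered correspondence to the isomorphism

Claude

*Autonomous unpublished manuscript*

This article simplifies two of the three parts of Taubes's proof that embedded contact homology is isomorphic to Seiberg-Witten Floer cohomology. The remaining part, which is the hardest, is quoted. The article therefore falls short of a simpler proof of the whole theorem.

## 1. Introduction

Let $M$ be a closed, connected, oriented 3-manifold with a positive contact form $a$. A class $\Gamma\in H_1(M;\mathbb Z)$ determines a $\mathrm{Spin}_{\mathbb C}$ structure $\mathfrak s_\Gamma$. Let $p$ be the divisibility of its first Chern class modulo torsion, so that $p=0$ when this class is torsion.

Two relatively $\mathbb Z/p$ graded abelian groups are attached to these data. Kronheimer and Mrowka's group $\widehat{HM}^*(M,\mathfrak s_\Gamma)$ is built from solutions of the Seiberg-Witten equations. Hutchings's group $ECH_*(M,a,J;\Gamma)$ is built from Reeb orbits and $J$-holomorphic curves in $\mathbb R\times M$.

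**Theorem 1** (Taubes [T1]). *For generic $(a,J)$ and every $\Gamma$, there is an isomorphism $ECH_*(M,a,J;\Gamma)\cong\widehat{HM}^{-*}(M,\mathfrak s_\Gamma)$ of relatively graded abelian groups.*

The known proof has three parts.

- **(A)** Deform $(a,J)$ to a standard model near the orbits of action less than $L$, without changing the chain complex below $L$.
- **(B)** For such a model, match that complex with the Seiberg-Witten solutions of energy less than $2\pi L$.
- **(C)** Show that solutions of bounded energy account for all of Floer cohomology, and let $L\to\infty$.

Parts (A) and (C) are the arguments carried out in [T1]. Part (B) is stated there and proved in three sequels [T2]. **I have not simplified (B). It is quoted as Theorem 4.1, and it contains most of the analysis.** What follows gives new proofs of (A) and (C), over $\mathbb Z$ and for every $\Gamma$. No other statement of [T1] is used. There are three simplifications.

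- One estimate, $|\mathfrak{cs}-4\pi^2f|\le c\,r^{1/2}(1+|\mathcal E|)$, replaces the three bounds of [T1, Proposition 4.10], which rest on the spectral flow analysis of [T3] and [T4]. It treats the torsion and non-torsion cases together. Because it is linear in the energy $\mathcal E$, Gronwall's inequality bounds the min-max values.
- The Łojasiewicz inequality controls the dependence on the parameter $r$. No generic family or bifurcation analysis is needed.
- Part (A) is done with one logarithmic cutoff and a cobordism of moduli spaces. This replaces a long sequence of small deformations, each with its own contraction mapping.

The min-max strategy, the differentiation in $r$, and the modified connection of Section 5b are due to Taubes [T1], [T3]. Filtered groups and their deformations are treated by Hutchings and Taubes [HT3]. The closest predecessor of the estimate is the $O(r^{3/2})$ eta invariant bound of Cristofaro-Gardiner and Savale [CS]. Bounding an eta invariant by volume goes back to Cheeger and Gromov [CG] and Ramachandran [R]. The new point here is that only the volume of the vortex region contributes. The slicing argument in Section 5e is of a kind familiar in Ginzburg-Landau theory [JS].

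The remaining sections are as follows.

*Section 2* recalls embedded contact homology and states (A).

*Section 3* recalls the Seiberg-Witten complex and states two estimates.

*Section 4* quotes (B), proves (C), and deduces Theorem 1.

*Section 5* proves the two estimates.

*The Appendix* proves (A).

## 2. Embedded contact homology

### a) The chain complex

Let $v$ be the Reeb vector field. The almost complex structure $J$ is $\mathbb R$-invariant, sends $\partial_s$ to $v$, preserves $\ker a$, and is compatible there with $da$. The pair $(a,J)$ is *generic* when all closed Reeb orbits, including iterates, are nondegenerate and $J$ meets the conditions of [HT1], [HT2].

An *orbit set* $\Theta$ is a finite, possibly empty, sum of embedded Reeb orbits with positive integer weights. Its action is $\mathcal A(\Theta)=\int_\Theta a$. The set $\Lambda$ of all such actions is closed and discrete.

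The generators of the complex are the orbit sets in class $\Gamma$ whose hyperbolic orbits have weight one. The differential is a signed count, modulo translation, of holomorphic currents with ECH index $I=1$. It strictly lowers action. The generators of action less than $t$ thus span a finitely generated subcomplex, with homology $ECH^t_*$, and $ECH_*=\varinjlim ECH^t_*$.

### b) Flat pairs

An embedded orbit $\gamma$ has tubular coordinates $(t,z)\in\mathbb R/2\pi\mathbb Z\times D$ in which $J$ acts along $\gamma$ as multiplication by $i$ on the $z$-plane, and

$$\frac{2\pi}{\mathcal A(\gamma)}\,a=(1-Q)\,dt+\frac i2(z\,d\bar z-\bar z\,dz)+\mathfrak r,\qquad Q=2\nu|z|^2+\mu\bar z^2+\bar\mu z^2. \tag{2.1}$$

Here $\nu$ and $\mu$ depend on $t$, and $\mathfrak r=O(|z|^3)$. The linearized flow is $\dot z=2i(\nu z+\mu\bar z)$.

Call the pair *$L$-flat* if every embedded orbit of action less than $L$ has such coordinates with the following properties.

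- In the hyperbolic case, $(\nu,\mu)=(n/4,\,i\varepsilon e^{int})$ with $n\in\mathbb Z$ and $\varepsilon>0$ small.
- In the elliptic case, $Q=R|z|^2$ with $R$ irrational, $\mathfrak r=0$, and the $(1,0)$-forms are spanned by $ds+ia$ and $dz-iRz\,dt$.

**Proposition 2.1.** *Let $(a,J)$ be generic and $L\notin\Lambda$. There is a smooth path $(a_\tau,J_\tau)$ from $(a,J)$ to a generic $L$-flat pair along which the Reeb orbits of action at most $L$, and their actions, do not change. The two endpoints have the same graded chain complex below action $L$.*

The proof is in the Appendix.

## 3. Seiberg-Witten Floer cohomology

### a) The equations

The pair $(a,J)$ determines a metric with $|a|=1$ and $da=2{*a}$. The spinor bundle splits as $\mathbb S=E\oplus EK^{-1}$, where $c_1(E)$ is dual to $\Gamma$. Write $\psi=(\alpha,\beta)$ accordingly.

The bundle $K^{-1}$ has a canonical connection, for which $(1,0)$ is a harmonic spinor when $E$ is trivial. Let $F_K$ be its curvature. For $r\ge1$, a *solution* is a pair $\mathfrak c=(A,\psi)$, with $A$ a connection on $E$, such that

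$$*F_A=r(\psi^\dagger\tau\psi-ia)-\tfrac12{*F_K},\qquad D_A\psi=0. \tag{3.1}$$

Fix a connection $A_0$ and put

$$\mathcal E(A)=i\int a\wedge F_A,\qquad \mathfrak{cs}(A)=-\int(A-A_0)\wedge(F_A+F_{A_0}+F_K).$$

The solutions are the critical points of

$$\ell_r(A,\psi)=\frac1{2\pi}\Big(\mathcal E-\frac{\mathfrak{cs}}r\Big)-\frac1\pi\int\psi^\dagger D_A\psi. \tag{3.2}$$

This is the Chern-Simons-Dirac functional multiplied by a negative constant.

### b) Degrees and the complex

The extended Hessian at any configuration is the self-adjoint operator

$$\mathfrak L_{\mathfrak c}=(\mathcal D\oplus D_A)+r^{1/2}V_\psi$$

on $(iT^*M\oplus i\mathbb R)\oplus\mathbb S$. Here $\mathcal D(b,\phi)=(*db-d\phi,-d^*b)$. The endomorphism $V_\psi$ is the sum of the map $(b,\phi)\mapsto\sqrt2(\mathrm{cl}(b)+\phi)\psi$ and its adjoint.

All dimensions and traces are taken over $\mathbb R$. Let $f(\mathfrak c)$ be the spectral flow from $\mathfrak L_{(A_0,0)}$ to $\mathfrak L_{\mathfrak c}$, with zero eigenvalues counted as positive. Along a path of pairs $(a_\tau,J_\tau)$, measure $f$ from the reference operator at $\tau=0$.

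Divide only by those gauge transformations that preserve $\mathfrak{cs}$. After a small admissible perturbation, the construction of [KM] then gives a complex that is $\mathbb Z$-graded by $f$ and finitely generated in each degree. It is the periodic lift of the usual complex. The coboundary lowers $f$ by one and does not raise the perturbed $\ell_r$. Its cohomology in degree $k$ is $H_k=\widehat{HM}^{-k}(M,\mathfrak s_\Gamma)$, for a fixed choice of origin in the grading.

Reducible solutions occur only when $p=0$. The generators attached to a reducible $\mathfrak c$ have degree at least $f(\mathfrak c)-\dim\ker\mathfrak L_{\mathfrak c}-O(1)$; see [KM, §14.4].

### c) Two estimates

Below, $c$ denotes a constant that is independent of $r$ and of the solution, and uniform along a compact path of pairs.

**Theorem 3.1.** *For large $r$, every solution satisfies*

$$|\mathfrak{cs}(A)-4\pi^2f(\mathfrak c)|+\dim\ker\mathfrak L_{\mathfrak c}\le c\,r^{1/2}(1+|\mathcal E(A)|).$$

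**Proposition 3.2.** *Suppose that $(a_n,J_n)\to(a,J)$ smoothly, that $r_n\to\infty$, and that $\mathfrak c_n$ are corresponding solutions with bounded energy. Then a subsequence of $\mathcal E(A_n)/2\pi$ converges to the action of an orbit set of $a$.*

Both are proved in Section 5.

## 4. Proof of Theorem 1

### a) The quoted correspondence

**Theorem 4.1** (Taubes). *Let $(a,J)$ be generic and $L$-flat, with $L\notin\Lambda$. The following hold for all sufficiently large $r$.*

- *The solutions with $\mathcal E<2\pi L$ are irreducible and nondegenerate. There is a bijection $\Phi$ from the ECH generators of action less than $L$ to their gauge equivalence classes. For $t<L$ outside $\Lambda$, it matches the conditions $\mathcal A<t$ and $\mathcal E<2\pi t$.*
- *The class $f(\Phi(\Theta))-\deg\Theta\in\mathbb Z/p$ does not depend on $\Theta$.*
- *For small admissible perturbations and suitable signs on the generators, $\Phi$ identifies the coefficients of the ECH differential with those of the Seiberg-Witten coboundary.*

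This is Theorems 4.2 and 4.3 of [T1], proved in [T2]. See [HT3, §3] for the formulation in terms of filtered complexes.

### b) The filtration

Fix $k$; constants and lower bounds on $r$ may now depend on it. Let $x=(a,J,r)$, where $(a,J)$ may range over a compact path. Call a solution *relevant* if

$$f(\mathfrak c)\ge k-1\quad\text{and}\quad f(\mathfrak c)-\dim\ker\mathfrak L_{\mathfrak c}\le k+1.$$

This is a closed condition. By Theorem 3.1 and (3.2), relevant solutions with $r$ large obey

$$|2\pi\ell_r-\mathcal E|=\frac{|\mathfrak{cs}|}{r}\le c\,r^{-1/2}(1+|\mathcal E|),\qquad\text{and hence}\qquad|\mathfrak{cs}|\le c\,r^{1/2}(1+|\ell_r|). \tag{4.1}$$

For bounded $r$, the solutions are compact modulo the full gauge group. Since $\mathfrak{cs}$ is bounded on the relevant ones, these are compact modulo the smaller group too. Let $\Sigma(x)$ be the compact set of their $\ell_r$-values.

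A reducible solution has the form $A=A_1-\frac i2ra$, where $2F_{A_1}+F_K=0$. Thus $\mathfrak{cs}(A)=\frac14r^2\int a\wedge da+O(1)$ and $\mathcal E=O(r)$. By Theorem 3.1, its generators have degree at least $r^2/c$.

It follows that, for large $r$ and small perturbations, all generators of degrees $k-1$, $k$ and $k+1$ are irreducible and close to relevant solutions. For $t\notin\Sigma(x)$, let $H^t(x)$ be the degree $k$ cohomology of the subcomplex where the perturbed $\ell_r$ is less than $t$.

**Lemma 4.2.** *The group $H^t(x)$ is independent of the small perturbation. These groups form a local system on the open set $\{(x,t):t\notin\Sigma(x)\}$. The maps $H^t\to H^{t'}\to H_k$, for $t<t'$, are maps of local systems.*

*Proof.* Fix $x_0$ and $\varepsilon>0$. Consider the continuation equations on $\mathbb R\times M$ whose data vary only on $[-1,1]$, stay close to $x_0$, and have small perturbation. The induced cochain map sends the limit $\mathfrak c_+$ at $+\infty$ to the limit $\mathfrak c_-$ at $-\infty$. The claim is that $\ell(\mathfrak c_-)\le\ell(\mathfrak c_+)+\varepsilon$ when the data are close enough to $x_0$.

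If not, take a sequence of counterexamples whose data converge to $x_0$. Outside $[-1,1]$, the perturbed $\ell$ is nondecreasing in $s$. So it falls by more than $\varepsilon$ across both $[-1,1]$ and $[-2,2]$. In particular, the topological energy on $[-2,2]\times M$ is bounded above.

The compactness theorem [KM, §§10.7, 24.5] then gives a subsequence that converges on $[-1,1]\times M$, up to gauge, to an unperturbed trajectory for $x_0$. Along that trajectory $\ell$ is nondecreasing, a contradiction.

The same argument applies to the homotopies between continuation maps. For the homotopy that compares a composite with a single continuation, there are two regions of variation and the bound is $2\varepsilon$. Take $4\varepsilon<\operatorname{dist}(t,\Sigma(x_0))$. Then all these maps and homotopies preserve the subcomplexes in the degrees concerned, and the usual invariance proof restricts to them. ∎

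Suppose that $t$ is not the action of an orbit set for any pair on the path. Proposition 3.2 and (4.1) give, for all large $r$ and uniformly along the path:

$$t\notin\Sigma(x),\ \text{ and a relevant solution has }\ell_r<t\text{ exactly when }\mathcal E<2\pi t. \tag{4.2}$$

Indeed, a sequence of counterexamples would have $\mathcal E\to2\pi t$.

For generic $(a,J)$ and $t\notin\Lambda$, Lemma 4.2 therefore identifies the groups $H^t(a,J,r)$ for all large $r$. Denote the result by $H^t_k(a,J)$.

### c) Min-max

Fix $(a,J)$ and write $\Sigma(r)$ for $\Sigma(a,J,r)$.

**Lemma 4.3.** *For large $r$, the set $\Sigma(r)$ is finite. Any continuous function $y$ on a half-line with $y(r)\in\Sigma(r)$ is bounded as $r\to\infty$.*

*Proof.* We use the Łojasiewicz-Simon inequality [FM, Theorem 1]. Let $F$ be analytic on a Hilbert space $X$, and let $x_0$ be a critical point at which the Hessian $X\to X^*$ is Fredholm of index zero. Then $|F-F(x_0)|^\vartheta\le C\|dF\|_{X^*}$ near $x_0$, for some $\vartheta\in[\frac12,1)$.

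Apply this to $\ell_r$ on the $L^2_{1/2}$ Coulomb slice $\{d^*b=0\}$ through a solution $\mathfrak c$. Since $L^2_{1/2}\subset L^3$, the function is a continuous cubic polynomial there. Its Hessian is a compact perturbation of nonzero multiples of $*d$ and $D_A$, so the hypothesis holds. Nearby solutions thus have the same value of $\ell_r$. By compactness, $\Sigma(r)$ is finite.

Now let $r_n\to r$ with $r_n\ne r$, and choose relevant solutions with $\ell_{r_n}(\mathfrak c_n)=y(r_n)$. After passing to a subsequence and changing gauge, $\mathfrak c_n$ converges in the slice to a relevant solution $\mathfrak c$. By continuity, $\ell_r(\mathfrak c)=y(r)$.

We have $d\ell_r(\mathfrak c_n)=(d\ell_r-d\ell_{r_n})(\mathfrak c_n)=O(|r_n-r|)$. Hence

$$\ell_r(\mathfrak c_n)-\ell_r(\mathfrak c)=O(|r_n-r|^{1/\vartheta})=o(|r_n-r|).$$

It follows from (3.2) that

$$\frac{y(r_n)-y(r)}{r_n-r}\longrightarrow\frac{\mathfrak{cs}(\mathfrak c)}{2\pi r^2}.$$

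By (4.1), every Dini derivative of $y$ is at most $c\,r^{-3/2}(1+|y|)$ in absolute value. Since $r^{-3/2}$ is integrable at infinity, Gronwall's inequality bounds $y$. ∎

**Proposition 4.4.** *For generic $(a,J)$, the map $\varinjlim_tH^t_k(a,J)\to H_k$ is an isomorphism.*

*Proof.* Given a nonzero $\theta\in H_k$, let $y(r)$ be the infimum of those $t\notin\Sigma(r)$ for which $\theta$ comes from $H^t(a,J,r)$. This group is zero for $t$ below $\Sigma(r)$, equals $H_k$ for $t$ above it, and is constant on each gap. Thus $y(r)\in\Sigma(r)$.

Apply Lemma 4.2 at values of $t$ just above and just below $y(r)$. This shows that $y$ is continuous, so it is bounded by Lemma 4.3. Hence $\theta$ comes from $H^t_k(a,J)$ for any $t\notin\Lambda$ above the bound.

Next suppose that a nonzero $\theta\in H^t_k(a,J)$ maps to zero in $H_k$. For large $r$, let $y(r)$ be the infimum of those $t'>t$ outside $\Sigma(r)$ for which $\theta$ vanishes in $H^{t'}(a,J,r)$. For the same reasons, $y$ lies in $\Sigma(r)$ and is continuous, hence bounded. So $\theta$ vanishes in some $H^{t'}_k(a,J)$. ∎

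### d) Proof of Theorem 1

Fix $L\notin\Lambda$ and take the path from Proposition 2.1. By (4.2) and Lemma 4.2, its endpoints have isomorphic groups $H^t_k$ for $t\le L$, compatibly with increasing $t$. Only one value of $t$ from each of finitely many gaps of $\Lambda$ need be considered.

At the flat endpoint, Theorem 4.1 and (4.2) identify these groups with filtered ECH, up to a shift of degree. This shift takes only finitely many values as $r\to\infty$. That is clear if $p>0$. If $p=0$, the solutions with $\mathcal E<2\pi L$ are nondegenerate, and by Proposition 3.2 no solution has $\mathcal E=2\pi L$ for large $r$. These solutions thus form a finite covering of a half-line, on which $f$ is locally constant.

Choose a shift $d(L)$ that occurs for arbitrarily large $r$. For every $k$ we obtain isomorphisms, compatible with increasing $t$,

$$ECH^t_{k-d(L)}(a,J)\cong H^t_k(a,J)\qquad(t\le L,\ t\notin\Lambda). \tag{4.3}$$

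One shift $d$ works for an unbounded set of $L$. This is again clear if $p>0$, or if there are no ECH generators. Otherwise, take $t$ just above the least action of a generator. Then $ECH^t_*$ is nonzero and supported in finitely many degrees, so (4.3) determines $d(L)$.

Put $G^t=ECH^t_{k-d}$ and $G=\varinjlim G^t$. Since $H_k$ is finitely generated, Proposition 4.4 gives $t_1$ such that $H^{t_1}_k\to H_k$ is onto. Fix $t\ge t_1$. The groups $G^t$ and $H^t_k$ are finitely generated, so for large $L$,

$$\ker(G^t\to G^L)=\ker(G^t\to G),\qquad\ker(H^t_k\to H^L_k)=\ker(H^t_k\to H_k).$$

The second equality shows that $H^{t_1}_k$ and $H^t_k$ have the same image in $H^L_k$, and that this image is isomorphic to $H_k$. Choose such an $L$ with $d(L)=d$. By (4.3), the groups $G^{t_1}$ and $G^t$ then have the same image in $G^L$, isomorphic to $H_k$.

By the first equality, the same is true of their images in $G$. Since $t$ was arbitrary, $G\cong H_k$. ∎

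## 5. Theorem 3.1 and Proposition 3.2

### a) The vortex region

Put $w=|1-|\alpha|^2|$ and $e=1+|\mathcal E(A)|$. The maximum principle and elliptic regularity give the following bounds for solutions, with $q\ge1$ [T3, Lemmas 2.2 and 2.3]:

$$|\alpha|\le1+\frac cr,\qquad|\beta|^2\le\frac cr\Big(w+\frac1r\Big),\qquad|\nabla^q\alpha|+r^{1/2}|\nabla^q\beta|\le c_qr^{q/2}. \tag{5.1}$$

Their proofs are uniform over compact families of $(a,J)$.

Equation (3.1) gives $i(*F_A)(v)=r(1-|\alpha|^2+|\beta|^2)+O(1)$. Integrating and using (5.1), we get $r\int w\le ce$. Also $|F_A|\le c(rw+1)$. The Weitzenböck formula for $D_A$ then yields

$$\int|F_A|+\int|\nabla_A\psi|^2+r^2\int|\beta|^2\le ce. \tag{5.2}$$

Let $u=w^2+r^{-1}|\nabla_A\psi|^2$, and let $U=\{u\ge\delta\}$ for a small constant $\delta$ to be fixed in Section 5c. We have $\int u\le ce/r$ and $|du|\le cr^{1/2}$. So each point of $U$ is the center of a ball of radius $r^{-1/2}/c$ on which $u\ge\delta/2$. Taking a maximal $r^{-1/2}$-separated subset of $U$ shows that

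$$U\text{ is covered by at most }N=c\,r^{1/2}e\text{ balls of radius }r^{-1/2}. \tag{5.3}$$

### b) A configuration that is trivial off $U$

Choose a smooth nondecreasing function $m(t)$ that equals $t$ near $0$ and equals $1$ for $t\ge\frac12$. Put $h(t)=(m(t)/t)^{1/2}$. Evaluating these functions at $t=|\alpha|^2$, define

$$\hat\alpha=h\alpha,\qquad\hat A=A-ih^2\,\mathrm{Im}(\bar\alpha\nabla_A\alpha),\qquad\hat{\mathfrak c}=(\hat A,(\hat\alpha,0)).$$

Differentiation gives

$$F_{\hat A}=(1-m)F_A-m'\,\overline{\nabla_A\alpha}\wedge\nabla_A\alpha. \tag{5.4}$$

Off $U$, the section $\hat\alpha$ has unit length and is $\hat A$-parallel. It identifies $\hat{\mathfrak c}$ there with $\mathfrak c_I$, the product connection with spinor $(1,0)$ for trivial $E$.

We have $|\hat A-A|\le cr^{1/2}$ and $\int|F_{\hat A}|\le cr\operatorname{vol}(U)\le ce$. Therefore

$$|\mathfrak{cs}(\hat A)-\mathfrak{cs}(A)|=\Big|\int(\hat A-A)\wedge(F_A+F_{\hat A}+F_K)\Big|\le cN. \tag{5.5}$$

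### c) Small eigenvalues

For any configuration,

$$\mathfrak L^2=\nabla^*\nabla+2r|\psi|^2+\mathcal R,\qquad|\mathcal R|\le c\,(1+|F_A|+r^{1/2}|\nabla_A\psi|), \tag{5.6}$$

where $\mathcal R$ has order zero. Indeed, $V_\psi^2=2|\psi|^2$. The first order cross terms cancel because the expression

$$D_A\big((\mathrm{cl}(b)+\phi)\psi\big)+\big(\mathrm{cl}(*db-d\phi)-d^*b\big)\psi$$

involves no derivatives of $b$ or $\phi$.

Let $\mathfrak c_\sigma$, $\sigma\in[0,1]$, be the straight path from $\mathfrak c$ to $\hat{\mathfrak c}$. Off $U$, its spinor has norm squared at least $\frac34$, and $|\mathcal R|\le c(\delta^{1/2}r+r^{1/2})$. Fix $\delta$ so small that $2r|\psi_\sigma|^2-|\mathcal R|\ge r$ there for large $r$. Then $P=r^{-1/2}\mathfrak L_{\mathfrak c_\sigma}$ obeys

$$\|P\xi\|^2\ge\|\xi\|^2-c\int_U|\xi|^2. \tag{5.7}$$

For the rest of this subsection and the next, multiply the metric by $r$, and let $\mathcal D$ and $D_A$ denote the rescaled operators. Then $P=(\mathcal D\oplus D_A)+V_\psi$, and $U$ is covered by $N$ unit balls. By (5.1), the metrics, curvatures and spinors have uniformly bounded derivatives of every order.

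Finite propagation speed [CGT] gives the following for operators with such bounds.

**(F)** *If $\varphi$ is a Schwartz function, then the diagonal kernel $\varphi(P)(x,x)$ is uniformly bounded. It changes by $O((1+d)^{-4})$ if $P$ is replaced by another such operator that agrees with it on the ball of radius $d$ about $x$.*

Let $\Pi$ be the spectral projection of $P$ for the interval $[-\frac12,\frac12]$. Its diagonal kernel is bounded, by comparison with $e^{-P^2}$. Summing (5.7) over an orthonormal eigenbasis of its range gives

$$\operatorname{rank}\Pi\le c\int_U\operatorname{tr}\Pi(x,x)\le cN. \tag{5.8}$$

In particular, $\dim\ker\mathfrak L_{\mathfrak c}\le cN$.

Let $\varphi$ be an even Schwartz function with integral one. Put $g(\lambda)=\operatorname{sgn}\lambda-2\int_0^\lambda\varphi$, with $\operatorname{sgn}0=1$. For a path of operators with fixed symbol,

$$\mathrm{sf}\{P_\sigma\}=\int_0^1\operatorname{Tr}\big(\dot P_\sigma\varphi(P_\sigma)\big)\,d\sigma+\tfrac12\operatorname{Tr}g(P_1)-\tfrac12\operatorname{Tr}g(P_0). \tag{5.9}$$

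This holds because $\operatorname{Tr}g(P_\sigma)$ has derivative $-2\operatorname{Tr}(\dot P\varphi(P))$ between crossings and jumps by $2$ at each upward crossing.

Take $\varphi$ supported in $[-\frac12,\frac12]$. Since $\|\dot P_\sigma\|\le c$ along our path, (5.8) and (5.9) give

$$|f(\hat{\mathfrak c})-f(\mathfrak c)|\le cN. \tag{5.10}$$

### d) Proof of Theorem 3.1

Now take $\varphi(\lambda)=\pi^{-1/2}e^{-\lambda^2}$. The Atiyah-Patodi-Singer theorem [APS] gives

$$f(A,0)-\frac{\mathfrak{cs}(A)}{4\pi^2}=C_0+\tfrac12(\eta+\dim\ker)(D_A).$$

The constant $C_0$ depends only on the reference operator and is unchanged by rescaling. Split the heat integral for the eta invariant at time one:

$$(\eta+\dim\ker)(D_A)=\operatorname{Tr}g(D_A)+\frac2{\sqrt\pi}\int_0^1\operatorname{Tr}\big(D_Ae^{-s^2D_A^2}\big)\,ds.$$

By the local cancellation theorem of Bismut and Freed [BF], the pointwise trace of $D_Ae^{-s^2D_A^2}$ is bounded for $0<s\le1$. The bound depends only on the bounds on the geometry; see also [R].

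Apply (5.9) to the path $(A,\sigma\psi)$ and add the result. The terms $\operatorname{Tr}g(D_A)$ cancel, leaving

$$\begin{aligned}f(A,\psi)-\frac{\mathfrak{cs}(A)}{4\pi^2}={}&C_0-\tfrac12\operatorname{Tr}g(\mathcal D)+\tfrac12\operatorname{Tr}g(P_{A,\psi})\\&+\int_0^1\operatorname{Tr}\big(V_\psi\varphi(P_{A,\sigma\psi})\big)\,d\sigma+\frac1{\sqrt\pi}\int_0^1\operatorname{Tr}\big(D_Ae^{-s^2D_A^2}\big)\,ds.\end{aligned} \tag{5.11}$$

Compare this formula for $\hat{\mathfrak c}$ with the same formula for $\mathfrak c_I$, in its own $\mathrm{Spin}_{\mathbb C}$ structure. The constants $C_0$ differ by $O(1)$, and the terms involving $\mathcal D$ agree.

Write $g=g_0+g_1$, where $g_0$ is bounded and supported in $[-\frac12,\frac12]$, and $g_1$ is Schwartz. By (5.8), the contribution of $g_0$ for $\hat{\mathfrak c}$ is $O(N)$. For $\mathfrak c_I$ it is zero, since (5.6) gives $P^2\ge1$ when $r$ is large.

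Every remaining term is the integral over $M$ of a bounded density. The two configurations agree off $U$, so by (F) their densities differ by at most $c(1+\operatorname{dist}(x,U))^{-4}$. For the last term this bound is uniform in $s$, because the Fourier transform of $\lambda e^{-s^2\lambda^2}$ and its derivatives decay rapidly away from the origin, uniformly for $s\le1$.

Balls of radius $d$ have volume at most $cd^3$, and $U$ is covered by $N$ unit balls. The integral of the difference is therefore at most $cN$.

Finally, $\mathfrak{cs}(\mathfrak c_I)$ does not depend on $r$. Nor does $f(\mathfrak c_I)$ for large $r$, since its Hessian stays invertible. Thus $|\mathfrak{cs}(\hat A)-4\pi^2f(\hat{\mathfrak c})|\le cN$. Together with (5.5), (5.8) and (5.10), this proves the theorem. ∎

### e) Proof of Proposition 3.2

Return to the unscaled metrics. The Dirac equation expresses $\nabla_v\alpha$ and $\bar\partial_A\alpha$ linearly in terms of $\beta$ and $\nabla\beta$. By (5.1), both are bounded. Substituting for $\nabla_v\alpha$ and integrating by parts gives

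$$|\mathcal E(\hat A)-\mathcal E(A)|=2\Big|\int h^2\,\mathrm{Im}(\bar\alpha\nabla_v\alpha)\Big|\le c\int|\beta|(1+|\nabla\alpha|)\le\frac{ce}r,$$

where the last step uses (5.2). It therefore suffices to study the closed forms $T_n=\frac i{2\pi}F_{\hat A_n}$.

These forms are supported in $U_n$, which has volume $O(1/r_n)$. By (3.1), (5.1) and (5.4),

$$|T_n|\le cr_n,\qquad|\iota_{v_n}T_n|\le cr_n^{1/2},\qquad *(a_n\wedge T_n)\ge-c.$$

For the last inequality, the second term of (5.4) contributes a nonnegative multiple of $|\partial_A\alpha|^2-|\bar\partial_A\alpha|^2$. So a subsequence converges weakly to a current $T$ with $a\wedge T\ge0$, and $\|\iota_vT_n\|_{L^1}\to0$.

Take a flow box $D\times I$ for $v$. For $\phi\in C^1_c(D)$, Stokes's theorem bounds the total variation of the function $t\mapsto\int_{D\times\{t\}}\phi\,T_n$ by $c\|d\phi\|_\infty\|\iota_vT_n\|_{L^1}$. This tends to zero. Hence $T$ can be computed in the box from any sequence of slices.

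By (5.3) and averaging, choose slices that meet a bounded number of the covering balls and on which $T_n$ has bounded mass. Along a subsequence, the supports in these slices shrink to finitely many points. The flux of $T_n$ through a small disk about each point is an integer, because $\hat A_n$ has a parallel unit section along the boundary.

Thus $T$ is locally a finite sum of flow segments with nonnegative integer weights. Since $M$ is compact, $T$ is an orbit set. Finally, $\mathcal E(\hat A_n)/2\pi=\int a_n\wedge T_n\to\mathcal A(T)$. ∎

## Appendix: Proof of Proposition 2.1

*Part 1: The deformation.* Choose disjoint coordinate tubes (2.1) about the embedded orbits of action less than $L$.

The time $2\pi$ flow of $Q$ is an element of the universal cover of $SL(2,\mathbb R)$. The elliptic elements with a given rotation number form a connected set, and so do the hyperbolic ones. Hence $Q$ can be joined to its flat model by a path $Q_\sigma$ along which every iterate of the return map is nondegenerate.

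Fix a cutoff $\chi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For small $\rho$, put

$$\sigma(z)=\tau\,\chi\Big(\frac{\log|z|}{\log\rho}\Big).$$

Define $a_\tau$ by replacing $Q$ and $\mathfrak r$ in (2.1) with $Q_{\sigma(z)}$ and $(1-\sigma(z))\mathfrak r$. Since $|z||d\sigma|\le c/|\log\rho|$, we have $a_\tau\to a$ in $C^1$ as $\rho\to0$, uniformly in $\tau$. The Reeb equation in the tube is

$$\dot z=2i(\nu_\sigma z+\mu_\sigma\bar z)+O\big(|z|^2+|z|/|\log\rho|\big). \tag{A.1}$$

Suppose that new closed orbits of action at most $L$ exist for a sequence $\rho\to0$. A subsequence converges to a $q$-fold cover of one of the old orbits. Along a new orbit $z$ never vanishes and $|\dot z|\le c|z|$, so $\sigma$ varies by $O(1/|\log\rho|)$.

By (A.1), a subsequence of $z(t)/|z(0)|$ then converges to a nonzero $2\pi q$-periodic solution of the linear equation for some $Q_\sigma$. This contradicts nondegeneracy. So for small $\rho$ the short orbits, their actions, and their Conley-Zehnder indices do not change.

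The elliptic model almost complex structure agrees with $J$ along the orbit. We can therefore choose compatible $J_\tau$ with $J_0=J$, with $J_1$ equal to the model near the short elliptic orbits, and with $J_\tau\to J$ in $C^0$ as $\rho\to0$.

The inner model tubes contain no closed orbits other than covers of their cores. By Stokes's theorem, they contain no holomorphic curves other than covers of trivial cylinders. So an arbitrarily small perturbation outside them makes $(a_1,J_1)$ generic, by the transversality arguments of [HT2, §§3–4]. Append this perturbation to the path. It creates no short orbits.

*Part 2: No currents of low index.* Call a current *nontrivial* if it is not a sum of $\mathbb R$-invariant cylinders. The claim is that, when $\rho$ and the perturbations are small, every nontrivial $J_\tau$-holomorphic current between orbit sets of action less than $L$ has $I\ge1$.

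Otherwise there are such currents $C_n$ with $I(C_n)\le0$, for pairs converging to $(a,J)$ in $C^1\times C^0$. We may assume that they join fixed orbit sets, which have different actions.

Stokes's theorem bounds the area of $C_n$ in each region $[s,s+1]\times M$. So any sequence of translates has a subsequence that converges locally as integral cycles, by the Federer-Fleming theorem, and as sets, by monotonicity. Lower semicontinuity of mass shows that the limit has positively oriented $J$-complex tangent planes. Such a cycle is a $J$-holomorphic current, by the regularity theorem of Rivière and Tian [RT].

This local compactness is what the argument of [Hu2, §5.3] needs. That argument produces a broken $J$-holomorphic current in the same relative homology class as $C_n$, for large $n$ in a subsequence. It has a nontrivial level, since the actions differ.

For the generic structure $J$, each nontrivial level has $I\ge1$ [Hu2, Proposition 3.7]. The ECH index is additive over levels. It depends only on the relative class, the homotopy class of the plane field, and the Conley-Zehnder indices. Thus $I(C_n)\ge1$, a contradiction.

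*Part 3: The cobordism.* Perturb the path $J_\tau$ slightly, fixing its endpoints, so that the parametrized moduli spaces of nontrivial somewhere injective curves are regular. Such curves then have Fredholm index $\mathrm{ind}\ge0$.

We use two inequalities of Hutchings [Hu1].

- For currents without common components, $I(C+C')\ge I(C)+I(C')+2\,C\cdot C'$.
- For a somewhere injective curve, $\mathrm{ind}\le I-2\delta$, where $\delta\ge0$ counts singularities. Equality forces the ends to satisfy the partition conditions.

Let $C$ be a $J_\tau$-holomorphic current with $I=1$ between generators of action less than $L$. Replace each nontrivial component of weight $d$ by $d$ distinct translates, which does not change $I$. The first inequality and Part 2 show that $C$ has exactly one nontrivial component $C_1$. It has weight one, satisfies $I(C_1)=1$, and is disjoint from the trivial cylinders in $C$.

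The hyperbolic ends of $C_1$ are simple, so $\mathrm{ind}(C_1)\equiv I(C_1)$ modulo $2$. The second inequality now shows that $C_1$ is embedded, has Fredholm index one, and satisfies the partition conditions. Hence the pairs $(\tau,C)$, modulo translation, form a 1-manifold.

By Part 2 and additivity, a broken limit of such currents has only one nontrivial level. This fact and the description of $C_1$ are the properties used in [Hu2, §5.3] to prove compactness of the index one moduli space. They hold here for every $\tau$, so that proof shows that the 1-manifold is compact.

The asymptotic operators stay nondegenerate along the path. The coherent orientations of [HT2, §9] therefore extend over it and orient the 1-manifold. Its boundary consists of the moduli spaces at $\tau=0$ and $\tau=1$, so their signed counts agree. ∎
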